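\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{esem}[teo]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mu}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{\textbf{On the decomposition of Foulkes modules in arbitrary characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the permutation module of $S_{an}$ on the cosets of $S_a\wr S_n$ for all $a$ and $n$ and in every prime characteristic. We parametrize its indecomposable summands, determine their vertices, Green correspondents and blocks, and express their multiplicities in terms of weight spaces of simple modules for general linear groups. The proof rests on a classification of the vertices that occur in permutation modules induced from arbitrary iterated direct and wreath products of symmetric groups.

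As applications, we disprove the modular version of Foulkes' Conjecture for $2\leq a<b$ in every characteristic $p\leq b$, and we obtain exact linear relations between decomposition numbers and the ordinary Foulkes character.
\end{abstract}

\section{Introduction}

A basic problem in the modular representation theory of symmetric groups is to split their natural permutation modules into indecomposable summands. Throughout, $\F$ is an algebraically closed field of characteristic $p>0$.

For the modules $M^\alpha$ induced from Young subgroups, the problem was solved by James \cite{James}, Klyachko \cite{Kly} and Grabmeier \cite{Grab}; see also Erdmann \cite{Erd}. The summands are the Young modules $Y^\lambda$, whose vertices and Green correspondents are known. The multiplicity of $Y^\lambda$ in $M^\alpha$ is the dimension of the weight space $L(\lambda)_\alpha$ of a simple module for the general linear group.

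The imprimitive maximal subgroups give rise to the \emph{Foulkes modules} $H^{(a^n)}=\F\!\uparrow_{S_a\wr S_n}^{S_{an}}$, for which much less is known. Collings \cite{Col1,Col2} treated the case $a=p=2$. For $a=2$ and $p$ odd, Giannelli and Wildon \cite{GW1,GW2} found the vertices, and Hemmer and Turek \cite{HT} recently proved that each non-zero block component is indecomposable. For $a<p$, Giannelli \cite{Gia} showed that each vertex is a Sylow $p$-subgroup of some $S_a\wr S_{sp}$, and described the Green correspondents in terms of the projective summands of smaller Foulkes modules. We know of no such description when $a\geq 3$ and $a,n\geq p$.

The aim of this paper is to obtain the full analogue of the theory of Young modules, with no restriction on $a$, $n$ or $p$. Let $\lambda$ be a partition of $am$ with at most $m$ parts, and let $L(\lambda)$ be the simple $\GL_m(\F)$-module of highest weight $\lambda$. The group $S_m$ of permutation matrices acts on the weight space $L(\lambda)_{(a^m)}$. We define
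$$k_\lambda=k^{(a)}_\lambda=\text{the rank of }\sum_{w\in S_m}w\ \text{ on }\ L(\lambda)_{(a^m)},$$
with $k_\varnothing=1$. Let $V_\lambda$ be a vertex of $Y^\lambda$, and let $P_d$ be a Sylow $p$-subgroup of $S_d$. Set
$$Q_s=P_a\wr P_{sp}\leq S_{asp},\qquad T_t=P_{a/p}\wr (C_p\times C_p)\wr P_t\leq S_{atp}.$$
Here $C_p\times C_p$ acts regularly on $p^2$ points, and $Q_0=T_0=1$. For $t>0$ the group $T_t$ is defined only when $a\in\{p,p^2,\ldots\}$.

We call $(s,t,\lambda)$ \emph{admissible} for $H^{(a^n)}$ if the following hold: $s$, $t$ and $m=n-p(s+t)$ are non-negative integers; $t=0$ unless $a\in\{p,p^2,\ldots\}$; and $\lambda$ is a partition of $am$ with at most $m$ parts such that $k_\lambda\neq0$.

\begin{teo}\label{T1}
For every prime $p$ and all natural numbers $a$ and $n$,
$$H^{(a^n)}\cong\bigoplus_{(s,t,\lambda)\ \mathrm{admissible}}U(s,t,\lambda)^{\oplus k_\lambda},$$
where the $U(s,t,\lambda)$ are pairwise non-isomorphic indecomposable modules with the following properties.
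\begin{itemize}
\item[(i)] $U(s,t,\lambda)$ has vertex $Q_s\times T_t\times V_\lambda$.
\item[(ii)] Its Green correspondent is $\Pc(\F)\boxtimes\St_t\boxtimes Y^\lambda(V_\lambda)$. The first factor is the projective cover of the trivial module for $N_{S_{asp}}(Q_s)/Q_s$. The second is a simple projective module for $N_{S_{atp}}(T_t)/T_t$, a tensor product of Steinberg modules for $\GL_2(p)$. The third is the Green correspondent of $Y^\lambda$. In particular $U(0,0,\lambda)=Y^\lambda$.
\item[(iii)] $U(s,t,\lambda)$ lies in the block labelled by the $p$-core of $\lambda$.
\end{itemize}
\end{teo}

If $a<p$ then $t=0$ and $V_\lambda=1$. We then recover \cite[Theorem 1.1]{Gia}, together with the multiplicities. The numbers $k_\lambda$ play the role of the $p$-Kostka numbers $\dim L(\lambda)_\alpha$, and we do not give a closed formula for them. For $p>am$ they are the coefficients of the plethysm $h_m[h_a]$, in the form given by Gay \cite{Gay}.

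The main step in the proof applies to a much larger family of modules. We define \emph{tower groups} to be the permutation $p$-groups obtained from the trivial group of degree one by repeating two operations: taking direct products, acting on disjoint unions; and replacing $R$ by $R\wr E$, where $E\neq1$ is a $p$-group acting regularly. The group $R$ need not be transitive. A tower group is \emph{elementary} if all the groups $E$ used are elementary abelian. Let $\mathcal W$ be the smallest class of permutation groups that contains the symmetric groups and is closed under direct products and imprimitive wreath products.

\begin{teo}\label{T2}
Let $H\leq S_d$, and suppose that a Sylow $p$-subgroup of $H$ is a tower group (respectively, an elementary tower group). Then so is every vertex of every indecomposable summand of an $\F S_d$-module induced from a one-dimensional $\F H$-module.

A $p$-subgroup of $S_d$ is a vertex of an indecomposable summand of $\F\!\uparrow_H^{S_d}$ for some $H\in\mathcal W$ if and only if it is an elementary tower group.
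\end{teo}

The first part applies, for instance, to Sylow subgroups, to their normalizers, to centralizers of elements, and to stabilizers of chains of set partitions. The trivial source modules whose vertex is an elementary tower group are parametrized in Corollary \ref{param}. Theorem \ref{T2} is related to the description of the radical subgroups of symmetric groups by Alperin and Fong \cite{AF}, in which only transitive groups $R$ appear.

At the end of \cite[Section 3]{Gia} it is predicted that, for $a<p$, every $Q_s$ with $1\leq s\leq n/p$ occurs as a vertex. One must exclude the trivial module $H^{(1^n)}$, and the case $a=2$ was proved in \cite{GW2}. Our next result confirms the prediction except for $(a,p)=(3,5)$, which we leave open.

\begin{teo}\label{T3}
Let $p$ be odd and $a\geq2$, with $(a,p)\notin\{(3,3),(3,5),(5,5)\}$. For every $m\geq0$ there is a partition $\lambda$ of $am$ such that $k_\lambda\neq0$. In particular, if also $a<p$, then the vertices of the indecomposable summands of $H^{(a^n)}$ are exactly the conjugates of the groups $Q_s$ with $0\leq s\leq n/p$.
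\end{teo}

Finally we turn to decomposition numbers. Let $\phi^{(a^n)}$ be the ordinary character of $H^{(a^n)}$. For a $p$-core $\gamma$, let $\mathcal F_n(\gamma)$ be the set of partitions $\mu$ with $p$-core $\gamma$ such that $\chi^\mu$ is a constituent of $\phi^{(a^n)}$. This set is taken to be empty if $n<0$. We write $\Delta(\mu)$ for the Weyl module of highest weight $\mu$. Recall that if $\lambda$ is $p$-restricted then $[\Delta(\mu):L(\lambda)]$ is the decomposition number $[S^{\mu'}:D^{\lambda'}]$ of the symmetric group.

\begin{teo}\label{T4}
For all $a$, $n$, $p$ and every partition $\mu$ of $an$,
$$\sum_{\lambda}k_\lambda\,[\Delta(\mu):L(\lambda)]\leq\langle\phi^{(a^n)},\chi^\mu\rangle,$$
where $\lambda$ runs over the partitions of $an$ with at most $n$ parts. Equality holds for all $\mu$ with $p$-core $\gamma$ if and only if $\mathcal F_{n-p}(\gamma)=\varnothing$. In that case $k_\lambda=\langle\phi^{(a^n)},\chi^\lambda\rangle$ for every $\lambda$ that is minimal in $\mathcal F_n(\gamma)$ under dominance.
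\end{teo}

The condition on $\gamma$ holds in every block of weight less than $a$, which is the range of the bound proved for $a<p$ in \cite[Theorem 1.2]{Gia}. For $a=2$ it corresponds to the minimal weight condition of \cite{GW1}.

\medskip

Section 2 contains background on $p$-permutation modules. In Section 3 we study tower groups and prove Theorem \ref{T2}. Theorem \ref{T1} is proved in Section 4. In Section 5 we deduce Theorems \ref{T3} and \ref{T4} and discuss the modular version of Foulkes' Conjecture.

\section{Preliminaries}

Groups are finite and act on the left. The projective cover of a simple module $S$ is denoted by $\Pc(S)$. For a subgroup $A$ we put $\widehat A=\sum_{x\in A}x$.

\subsection{The Brauer construction and projective summands}

For a $p$-subgroup $Q$ of $G$, let $\Nb_G(Q)=N_G(Q)/Q$. The Brauer construction $M\mapsto M(Q)$ is an additive functor from $\F G$-modules to $\F\Nb_G(Q)$-modules. It sends a permutation module $\F\Omega$ to $\F\Omega^Q$, where $\Omega^Q$ is the set of fixed points of $Q$.

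\begin{teo}[Brou\'e \cite{Broue}]\label{broue}
The vertices of an indecomposable $p$-permutation module $U$ are the maximal $p$-subgroups $Q$ with $U(Q)\neq0$. The map $U\mapsto U(Q)$ is a bijection from the indecomposable $p$-permutation modules with vertex $Q$ to the indecomposable projective $\F\Nb_G(Q)$-modules, and $U(Q)$ is the Green correspondent of $U$. The multiplicity of $U$ as a summand of a $p$-permutation module $M$ equals that of $U(Q)$ in $M(Q)$.
\end{teo}

For an indecomposable module $Y$, let $\Mu(Y,M)$ be the quotient of $\mathrm{Hom}(Y,M)$ by the subspace of maps that are not split injections. This is an $\mathrm{End}(M)$-module, either simple or zero, whose dimension is the multiplicity of $Y$ in $M$. The rank of $\theta\in\mathrm{End}(M)$ on $\Mu(Y,M)$ is the rank of the pairing
$$\mathrm{Hom}(M,Y)\times\mathrm{Hom}(Y,M)\to\mathrm{End}(Y)/\mathrm{rad}\,\mathrm{End}(Y)=\F,\qquad(\beta,\alpha)\mapsto\beta\theta\alpha.$$
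The second statement of the following lemma goes back to Robinson \cite{Rob}.

\begin{lemma}\label{rank}
Let $S$ be a simple $\F\Gamma$-module and let $\theta$ be an endomorphism of an $\F\Gamma$-module $M$. The multiplicity of $\Pc(S)$ as a summand of $\theta(M)$ is the rank of $\theta$ on $\Mu(\Pc(S),M)$. In particular, its multiplicity in $\F\!\uparrow_A^\Gamma$ is $\dim\widehat AS$.
\end{lemma}

\begin{proof}
Factor $\theta=jq$, with $q:M\to\theta(M)$ surjective and $j$ injective. Since $\Pc(S)$ is projective and injective, every map $\Pc(S)\to\theta(M)$ has the form $q\alpha$, and every map $\theta(M)\to\Pc(S)$ has the form $\beta j$. The first claim follows from $(\beta j)(q\alpha)=\beta\theta\alpha$. For the second, take $M=\F\Gamma$ and let $\theta$ be right multiplication by $\widehat A$. The space $\Mu(\Pc(S),\F\Gamma)$ is the right module dual to $S$.
\end{proof}

We say that $A$ is \emph{visible} in $\Gamma$ if $\widehat AS\neq0$ for some simple $\F\Gamma$-module $S$.

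\begin{lemma}\label{visible}
Let $A\leq\Gamma$.
\begin{itemize}
\item[(i)] If $A$ is visible in $\Gamma$ and $\Gamma_0$ is subnormal in $\Gamma$, then $A\cap\Gamma_0$ is visible in $\Gamma_0$.
\item[(ii)] If $A$ is visible, then $A\cap O_p(\Gamma)=1$.
\item[(iii)] If $\Gamma=O_p(\Gamma)A$, then $\widehat A$ annihilates every non-trivial simple module, and $A$ is visible if and only if $p\nmid|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Simple modules restrict semisimply to $\Gamma_0$, and $\widehat A$ is a left multiple of $\widehat{A\cap\Gamma_0}$. This gives (i). In (iii), $O_p(\Gamma)$ acts trivially on a simple module $S$, so $\widehat AS$ consists of $\Gamma$-fixed vectors. On the trivial module $\widehat A$ acts as $|A|$. Part (ii) follows from (i) and (iii), applied to $O_p(\Gamma)$.
\end{proof}

Let $\Omega$ be a $G$-set. We call $\omega\in\Omega^Q$ \emph{active} for $Q$ if its stabilizer in $\Nb_G(Q)$ is visible in $\Nb_G(Q)$. By Lemma \ref{rank}, the projective summands of $\F\Omega^Q$ come precisely from the orbits of active points. So $\F\Omega$ has a summand with vertex $Q$ if and only if some point is active for $Q$.

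If $Q\leq H\leq G$, we say that $Q$ is \emph{saturated} in $H$ if $R\cap H\leq Q$ for every $p$-subgroup $R$ of $G$ normalized by $N_G(Q)$. In that case $Q$ is also saturated in every subgroup between $Q$ and $H$.

\begin{lemma}\label{sat}
If $\omega$ is active for $Q$, then $Q$ is saturated in the stabilizer $G_\omega$.
\end{lemma}

\begin{proof}
Let $R$ be a $p$-subgroup normalized by $N_G(Q)$. Replacing $R$ by $RQ$, we may assume that $Q\leq R$. If $R_\omega>Q$, then $N_{R_\omega}(Q)/Q$ is non-trivial. This group fixes $\omega$ and lies in the normal $p$-subgroup $N_R(Q)/Q$ of $\Nb_G(Q)$, contrary to Lemma \ref{visible}(ii).
\end{proof}

\subsection{Young modules and blocks}

We use the following facts from \cite{James,Kly,Grab,Erd}. The module $M^\alpha$ is a direct sum of Young modules $Y^\lambda$ with $\lambda\unrhd\alpha$, and $Y^\alpha$ occurs once. The ordinary character of $Y^\lambda$ is $\sum_\mu[\Delta(\mu):L(\lambda)]\chi^\mu$. Its vertex $V_\lambda$ is a Sylow $p$-subgroup of a Young subgroup, and is trivial if and only if $\lambda$ is $p$-restricted.

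The weight spaces of $(\F^m)^{\otimes d}$ are the modules $M^\alpha$, and its $\F S_d$-endomorphism algebra is the Schur algebra. Hence $\Mu(Y^\lambda,(\F^m)^{\otimes d})\cong L(\lambda)$ when $\lambda$ has at most $m$ parts. The permutation matrices act on the weight space $M^{(a^m)}$ by reordering the rows of tabloids. Therefore
\begin{equation}\label{weight}
\Mu(Y^\lambda,M^{(a^m)})\cong L(\lambda)_{(a^m)}\quad\text{as $\F S_m$-modules.}
\end{equation}

We also need a consequence of the Brauer correspondence for blocks of symmetric groups \cite{BroueBlocks}; see \cite[Theorem 2.7]{GW1}.

\begin{teo}\label{blocks}
Let $U$ be an indecomposable $p$-permutation $\F S_d$-module in the block with $p$-core $\gamma$. If its vertex $Q$ fixes exactly $r$ points, then the restriction of $U(Q)$ to the symmetric group $S_r$ on those points lies in the block with $p$-core $\gamma$.
\end{teo}

\section{On the vertices of modules induced from wreath products}

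In this section we prove Theorem \ref{T2}. For $Q\leq\Sym(X)$, the groups $N(Q)$ and $\Nb(Q)$ and the notion of saturation always refer to $G=\Sym(X)$.

If a permutation $g$ preserves $Y\subseteq X$, let $g_Y$ be the permutation that agrees with $g$ on $Y$ and fixes all other points. A $Q$-invariant subset $Y$ \emph{splits} $Q$ if $g_Y\in Q$ for all $g\in Q$. Such subsets are closed under complements and intersections. The minimal non-empty ones therefore partition $X$; we call them the \emph{components} of $Q$. We say that $Q$ is \emph{connected} if it has one component.

For any $Y\subseteq X$, let $Q_Y\leq\Sym(Y)$ be the pointwise stabilizer in $Q$ of $X\setminus Y$. Then $Q$ is the direct product of the connected groups $Q_C$, over its components $C$, and $N(Q)$ permutes the components. So if $Q=\prod_iR_i^{m_i}$, with the $R_i$ connected and pairwise non-isomorphic as permutation groups, then
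\begin{equation}\label{normprod}
\Nb(Q)=\prod_i\Nb(R_i)\wr S_{m_i}.
\end{equation}
Finally, let $K(Q)$ be the subgroup generated by the elements of $Q$ that fix a point. It is normalized by $N(Q)$, and it equals $Q$ if $Q$ is disconnected.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $E\neq1$ is regular, then $K(R\wr E)$ is the base group $R^E$. The group $R\wr E$ is connected, and it determines $E$ and $R$ as permutation groups.
\item[(ii)] If $P$ is a tower group on $X$ and $\varnothing\neq Y\subseteq X$, then $P_Y$ is a tower group.
\item[(iii)] A wreath product of tower groups is a tower group.
\end{itemize}
Parts (ii) and (iii) also hold for elementary tower groups. The Sylow $p$-subgroups of the groups in $\mathcal W$ are elementary tower groups.
\end{lemma}

\begin{proof}
An element with a fixed point maps trivially to $E$. The base group is generated by its coordinate subgroups, which have fixed points. Hence $K(R\wr E)=R^E$. This is a proper subgroup, so $R\wr E$ is connected. We recover $E$ as the quotient, and $R$ from the components of $R^E$.

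Part (ii) follows by induction on $|X|$. The step for direct products is clear. If $P=R\wr E$ and $Y\neq X$, then $P_Y=(R^E)_Y$. Part (iii) follows by induction from $R\wr(P\times P')=(R\wr P)\times(R\wr P')$ and $R\wr(P\wr E)=(R\wr P)\wr E$. The last claim follows because $P_d$ is a direct product of iterated wreath powers of $C_p$.
\end{proof}

\begin{lemma}\label{cut}
Let $Q$ be saturated in $H\leq\Sym(X)$, and let $L\leq Q$ be normalized by $N(Q)$. If $Y$ is $L$-invariant, $g\in L$ and $g_Y\in H$, then $g_Y\in Q$.
\end{lemma}

\begin{proof}
The direct product of the groups induced by $L$ on its orbits is a $p$-group normalized by $N(Q)$, and it contains $g_Y$.
\end{proof}

The next proposition is the key to all our results.

\begin{prop}\label{key}
Let $P$ be a tower group on $X$, and let $Q$ be saturated in $P$. Then $Q$ is a tower group. If $P$ is elementary, then so is $Q$.
\end{prop}

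\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being trivial. Put $K=K(Q)$ and $N=N(Q)$.

Let $C\neq X$ be a component of $K$. We first show that $K_C$ is saturated in $P_C$. Let $R\leq\Sym(C)$ be a $p$-group normalized by $N_{\Sym(C)}(K_C)$. The setwise stabilizer of $C$ in $N$ normalizes $K_C$, and hence normalizes $R$. Distinct $N$-conjugates of $R$ are therefore supported on distinct components of $K$. They generate a $p$-group normalized by $N$, so $R\cap P\leq Q$. The elements of $R\cap P$ fix the points outside $C$, and hence lie in $K_C$, as required.

By induction and Lemma \ref{basic}(ii), each such $K_C$ is a tower group, elementary if $P$ is. If $Q$ is disconnected then $Q=K$, and we are done.

Suppose that $Q$ is connected. By Lemma \ref{cut}, every set that splits $P$ also splits $Q$. So $P$ is connected, say $P=R_0\wr E_0$ with $E_0\neq1$ regular. Let $B$ be its base group, and let $X_1,\ldots,X_r$ be the sets permuted regularly by $E_0$. We claim that
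\begin{equation}\label{star}
\text{if $L\leq Q\cap B$ is normalized by $N$, then $L\leq K$.}
\end{equation}
Indeed, for $g\in L$ each $g_{X_i}$ lies in $P$, and hence in $Q$ by Lemma \ref{cut}. It has fixed points, so it lies in $K$. Thus $g=\prod_ig_{X_i}\in K$.

Since $K\leq B$, the same argument shows that each $X_i$ splits $K$. In particular $K\neq Q$, and each component of $K$ lies inside some $X_i$. An element of $Q$ that stabilizes a component of $K$ therefore lies in $B$. The subgroup generated by all such elements is normalized by $N$, so it is contained in $K$ by \eqref{star}. Hence $E=Q/K$ acts freely on the set of components of $K$.

Let $Y$ be the union of one component from each $E$-orbit, and put $R=K_Y$. We have seen that $R$ is a tower group, elementary if $P$ is. Choose coset representatives $g_e\in Q$ for $e\in E$, and identify $Y\times E$ with $X$ by $(y,e)\mapsto g_ey$. Then $K=R^E$ and $Q\leq R\wr E$. Comparing orders gives $Q=R\wr E$.

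If $E_0$ is elementary abelian, then the Frattini subgroup of $Q$ lies in $B$. By \eqref{star} it lies in $K$, so $E$ is elementary abelian.
\end{proof}

We now compute normalizers. Let $R\leq\Sym(Y)$ be a $p$-group with set of components $\mathcal C$, and write $C(y)$ for the component containing $y$. Let $E\neq0$ be an elementary abelian $p$-group, written additively.

\begin{lemma}\label{normwr}
Let $Q=R\wr E$ act on $Y\times E$. Then $N(Q)$ is generated by $R^E$ and the maps
$$(y,e)\mapsto(hy,\ \alpha e+v_{C(y)}),\qquad h\in N(R),\ \ \alpha\in\GL(E),\ \ v\in E^{\mathcal C}.$$
Hence $\Nb(Q)\cong(E^{\mathcal C}/E)\rtimes(\Nb(R)\times\GL(E))$, where $E$ is embedded diagonally in $E^{\mathcal C}$.
\end{lemma}

\begin{proof}
The components of $K=R^E$ are the sets $C\times\{e\}$. The displayed maps normalize $K$, and they conjugate the translation by $u\in E$ to the translation by $\alpha u$. So they normalize $Q$.

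Conversely, let $g\in N(Q)$. It normalizes $K=K(Q)$. After multiplying by a suitable $\alpha$, we may assume that it centralizes $Q/K$. It then maps $C\times\{e\}$ to $C'\times\{e+v_C\}$, where $C'$ and $v_C$ do not depend on $e$. After a further multiplication we may assume that $v=0$. Now $g(y,e)=(h_ey,e)$ with $h_e\in N(R)$. Since $g$ centralizes $Q/K$, all the $h_e$ are congruent modulo $R$. This proves the first claim. The second follows because a displayed map lies in $Q$ exactly when $h\in R$, $\alpha=1$ and $v$ is constant.
\end{proof}

For an elementary tower group $Q$, define $\Gamma(Q)$ recursively. It is trivial in degree one, and
$$\Gamma(R\wr E)=\Gamma(R)\times\GL(E),\qquad\Gamma\Big(\prod_iR_i^{m_i}\Big)=\prod_i\Gamma(R_i)\wr S_{m_i},$$
with the $R_i$ as in \eqref{normprod}. By \eqref{normprod} and Lemma \ref{normwr}, $\Gamma(Q)$ is the quotient of $\Nb(Q)$ by a normal $p$-subgroup. Theorem \ref{broue} now gives the following parametrization.

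\begin{cor}\label{param}
The indecomposable $p$-permutation $\F S_d$-modules whose vertex is a given elementary tower group $Q$ are in bijection with the simple $\F\Gamma(Q)$-modules.
\end{cor}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $P$ be a Sylow $p$-subgroup of $H$. A module induced from a one-dimensional $\F H$-module is a summand of $\F\!\uparrow_P^{S_d}$. By Lemma \ref{sat}, a vertex of any indecomposable summand is saturated in a conjugate of $P$. Proposition \ref{key} gives the first statement. Together with Lemma \ref{basic}, it also gives the `only if' part of the second.

For the converse, say that $Q$ \emph{occurs} if it is a vertex of a summand of $\F\!\uparrow_H^{S_d}$ for some $H\in\mathcal W$. The trivial group of degree one occurs. If two groups occur then so does their direct product, as one sees by inducing an outer tensor product.

Let $E$ be regular and elementary abelian. A complete flag of subspaces of $E$ gives a chain of partitions of $E$ into cosets. The stabilizer of this chain in $\Sym(E)$ is $H_2=S_p\wr\cdots\wr S_p$. Its stabilizer in $\Nb(E)=\GL(E)$ is a Borel subgroup. This is visible, since the Steinberg module is a projective summand of the permutation module on flags. So $\F\!\uparrow_{H_2}^{\Sym(E)}$ has a summand $W$ with vertex $E$.

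Suppose now that $U$ is a summand of $\F\!\uparrow_{H_1}^{\Sym(Y)}$ with vertex $R$, where $H_1\in\mathcal W$. The module $U^{\otimes|E|}\otimes W$ for $\Sym(Y)\wr\Sym(E)$ is a summand of the permutation module on the cosets of $H_1\wr H_2$, and also of that on the cosets of $R\wr E$. Choose bases of $U$ and $W$ permuted by $R$ and $E$ respectively. They contain fixed vectors $u$ and $w$, and $u^{\otimes|E|}\otimes w$ is a basis vector fixed by $R\wr E$. So the module induced to $\Sym(Y\times E)$ is relatively $(R\wr E)$-projective and has non-zero Brauer quotient at $R\wr E$. Hence $R\wr E$ occurs.
\end{proof}

\section{The decomposition of $H^{(a^n)}$}

We now prove Theorem \ref{T1}. Let $\Omega(X)$ be the set of partitions of a set $X$ into subsets of size $a$, which we call \emph{cells}. If $|X|=an$ then $H^{(a^n)}=\F\Omega(X)$. We have to find the projective part of $\F\Omega(X)^Q$ for every $p$-subgroup $Q$. We treat first the cells moved by $Q$, and then those that it fixes.

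\begin{lemma}\label{cells}
Let $\omega\in\Omega(X)$ be active for $Q$, and let $L$ be $Q$ or $K(Q)$. Let $Z$ be the union of an $L$-orbit of cells of $\omega$. Then $Z$ splits $L$. If the orbit contains more than one cell, then $Z$ is a component of $L$.
\end{lemma}

\begin{proof}
For $g\in L$ the permutation $g_Z$ fixes $\omega$, so $g_Z\in Q$ by Lemmas \ref{sat} and \ref{cut}. Either $g_Z=g$ or $g_Z$ has a fixed point. In both cases $g_Z\in L$.

Suppose that $Z=Z_1\sqcup Z_2$, where $Z_1$ and $Z_2$ are non-empty and split $L$. Both sets are $L$-invariant, so both meet every cell of the orbit. For $g\in L$, each of the elements $g_{Z_1},g_{Z_2}\in L$ then fixes a point in every such cell, and so stabilizes it. Hence $g$ stabilizes these cells, and the orbit has size one.
\end{proof}

Let $\St$ denote the Steinberg module of $\GL_2(p)$.

\begin{lemma}\label{grass}
Let $E_0$ be a proper subspace of an $\F_p$-vector space $E$, with stabilizer $A$ in $\GL(E)$, and let $S$ be a simple $\F\GL(E)$-module. Then $\widehat AS=0$ except in the following two cases, where $\dim\widehat AS=1$:
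$$\dim E=1,\ S=\F;\qquad\qquad\dim E=2,\ \dim E_0=1,\ S=\St.$$
\end{lemma}

\begin{proof}
If $E_0=0$, apply Lemma \ref{visible}(iii). If $\dim E=2$ and $\dim E_0=1$, then $\F\!\uparrow_A^{\GL(E)}=\F\oplus\St$, and Lemma \ref{rank} applies.

Suppose that $\dim E\geq3$ and $E_0\neq0$, and let $g\in\GL(E)$. If $E_0$ is a hyperplane, choose $0\neq u\in E_0\cap gE_0$ and a non-zero linear form $f$ vanishing on $u$. Otherwise, choose $0\neq u\in E_0$ and a non-zero linear form $f$ vanishing on $u$ and on $gE_0$. In both cases the transvection $x\mapsto x+f(x)u$ stabilizes $E_0$ and $gE_0$. So $p$ divides $|A\cap gAg^{-1}|$, and $\widehat Ag\widehat A=0$. Thus $\widehat A$ generates a nilpotent ideal.
\end{proof}

For $e\geq1$ define the following connected groups of degree $ap^e$, the second only when $a\in\{p,p^2,\ldots\}$:
$$A_e=P_a\wr P_{p^e},\qquad B_e=P_{a/p}\wr(C_p\times C_p)\wr P_{p^{e-1}}.$$
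They have different orders. By Lemma \ref{normwr}, $\Nb(B_e)$ is the direct product of $\GL_2(p)$ and a $p'$-group. We regard $\St$ as a simple projective module for it, with the second factor acting trivially.

For a $p$-group $Q\leq\Sym(X)$, let $\Sigma(Q)$ be the set of those $\omega\in\Omega(X)$ that are active for $Q$ and whose cells are permuted transitively by $Q$.

\begin{prop}\label{trans}
Let $|X|=ap^e$ with $e\geq1$. Then $\Sigma(Q)\neq\varnothing$ if and only if $Q$ is conjugate to $A_e$ or $B_e$. In these cases $\Sigma(Q)$ is a single $N(Q)$-orbit, and the projective part of the $\F\Nb(Q)$-module $\F\Sigma(Q)$ is $\Pc(\F)$ for $A_e$ and $\St$ for $B_e$.
\end{prop}

\begin{proof}
We use induction on $e$. Let $\omega\in\Sigma(Q)$. By Lemma \ref{sat}, $Q$ is saturated in a Sylow $p$-subgroup of the stabilizer of $\omega$. So it is an elementary tower group by Proposition \ref{key}, and it is connected by Lemma \ref{cells}. Write $Q=R\wr E$ and $X=Y\times E$ as in Lemma \ref{normwr}, and let $K=R^E$. All orbits of the normal subgroup $K$ on the cells have the same size.

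\medskip
\emph{Case 1: $K$ stabilizes every cell.} By Lemma \ref{cells}, each cell is a union of sets $C\times\{u\}$ with $C\in\mathcal C$ and $u\in E$. The abelian group $E$ is transitive on the cells, so they have a common stabilizer $E_0<E$. Fix a cell $\beta$. For each $C\in\mathcal C$, the set of $u$ with $C\times\{u\}\subseteq\beta$ is a single coset $v_C+E_0$. After applying the element $-v\in E^{\mathcal C}$ of $N(Q)$, we may assume that
\begin{equation}\label{model}
\omega=\{Y\times(u+E_0)\ :\ u\in E\}.
\end{equation}
In particular $a=|Y||E_0|$. This determines $\dim E_0$, so all the partitions arising in this case are conjugate under $N(Q)$.

The stabilizer of $\omega$ in the normal $p$-subgroup $E^{\mathcal C}/E$ is isomorphic to $E_0^{\mathcal C}/E_0$. By Lemma \ref{visible}(ii), either $E_0=0$ or $R$ is connected. Moreover $\Nb(R)$ fixes $\omega$. Parts (i) and (iii) of Lemma \ref{visible}, applied to the normal subgroup $(E^{\mathcal C}/E)\rtimes\Nb(R)$, show that $\Nb(R)$ is a $p'$-group. Hence $R$ is a Sylow $p$-subgroup of $\Sym(Y)$.

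Whenever these two conditions hold, the stabilizer of \eqref{model} in $\Nb(Q)$ is the direct product of the $p'$-group $\Nb(R)$ and the stabilizer of $E_0$ in $\GL(E)$. The simple modules for $\Nb(Q)$ are those for $\Nb(R)\times\GL(E)$. By Lemmas \ref{rank} and \ref{grass}, the partition \eqref{model} is therefore active in exactly two situations. In the first, $|E|=p$ and $|Y|=a$. Then $Q=A_1$ and the projective part is $\Pc(\F)$. In the second, $|E|=p^2$, $|E_0|=p$ and $R=P_{a/p}$ is connected. Then $a$ is a power of $p$, $Q=B_1$, and the projective part is $\St$.

\medskip
\emph{Case 2: $K$ stabilizes no cell.} By Lemma \ref{cells}, the components of $K$ are the unions of the $K$-orbits of cells. They are permuted transitively by $Q$, so $R$ is connected. Hence
$$\omega=\{\beta\times\{u\}\ :\ \beta\in\omega_0,\ u\in E\},$$
where $\omega_0\in\Omega(Y)$ has more than one cell and $R$ permutes its cells transitively. Conversely, every such $\omega_0$ gives a partition whose cells are permuted transitively by $Q$. We have $\Nb(Q)=\Nb(R)\times\GL(E)$, and the stabilizer of $\omega$ is $\Nb(R)_{\omega_0}\times\GL(E)$. So $\omega$ is active if and only if $\omega_0\in\Sigma(R)$ and $|E|=p$. In that case $\F\Sigma(Q)\cong\F\Sigma(R)\boxtimes\F$.

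\medskip
We have $|Y|\leq a$ in Case 1 and $|Y|>a$ in Case 2, so $Q$ determines which case applies. Since $A_e=A_{e-1}\wr C_p$ and $B_e=B_{e-1}\wr C_p$ for $e\geq2$, the result follows by induction.
\end{proof}

The next lemma limits the number of times a component can be repeated.

\begin{lemma}\label{repeat}
Let $\Sigma$ be a transitive $\Gamma$-set such that the projective part of $\F\Sigma$ is $\Pc(S)$, with $S$ simple. The projective part of the $\F(\Gamma\wr S_r)$-module $\F\Sigma^r$ is $\Pc(S^{\otimes r})$ if $r<p$, and is zero if $r\geq p$. Here $S_r$ acts on $S^{\otimes r}$ by place permutations.
\end{lemma}

\begin{proof}
Let $A$ be a point stabilizer in $\Gamma$. By Lemma \ref{rank}, $\widehat A$ has rank one on $S$ and annihilates all other simple modules. The group $A\wr S_r$ is a point stabilizer for $\Sigma^r$, and $\widehat{A\wr S_r}=\widehat{S_r}\,\widehat{A^r}$. By Clifford theory, a simple module not annihilated by $\widehat{A^r}$ has the form $S^{\otimes r}\otimes D$, with $D$ a simple $\F S_r$-module. The image of $\widehat{A^r}$ on it is $(\widehat AS)^{\otimes r}\otimes D$, which is isomorphic to $D$ as an $\F S_r$-module. Finally, $\widehat{S_r}D\neq0$ if and only if $D$ is trivial and $r<p$. Now apply Lemma \ref{rank}.
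\end{proof}

It remains to deal with the fixed cells.

\begin{prop}\label{fixed}
Let $R$ be a $p$-subgroup of $S_{am}$, and let $\Omega_0(R)$ be the set of partitions into $m$ cells of size $a$ in which every cell is $R$-invariant. The projective part of the $\F\Nb(R)$-module $\F\Omega_0(R)$ is $\bigoplus_\lambda Y^\lambda(R)^{\oplus k_\lambda}$. The sum is over the partitions $\lambda$ of $am$ with at most $m$ parts such that $Y^\lambda$ has vertex $R$.
\end{prop}

\begin{proof}
Let $M=M^{(a^m)}$, and let $\theta$ be the endomorphism that sends a tabloid to the sum of the $m!$ tabloids obtained by reordering its rows. The tabloids fixed by $R$ are exactly the orderings of the elements of $\Omega_0(R)$. So the induced endomorphism $\theta(R)$ of $M(R)$ has image isomorphic to $\F\Omega_0(R)$.

Let $Y$ be an indecomposable $p$-permutation module with vertex $R$. By Lemma \ref{rank}, the multiplicity of $Y(R)$ in $\F\Omega_0(R)$ is the rank of $\theta(R)$ on $\Mu(Y(R),M(R))$.

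Write $M=Y^{\oplus c}\oplus M'$, where $Y$ is not a summand of $M'$. Then $M(R)=Y(R)^{\oplus c}\oplus M'(R)$, and $Y(R)$ is not a summand of $M'(R)$, by Theorem \ref{broue}. The matrix of $\theta$ on $\Mu(Y,M)$ is obtained by reducing its $c\times c$ matrix of components in $\mathrm{End}(Y)$ modulo the radical. The same holds for $\theta(R)$. The algebra homomorphism $\mathrm{End}(Y)\to\mathrm{End}(Y(R))$ preserves nilpotent elements, so these two matrices over $\F$ are equal.

The required multiplicity is therefore the rank of $\theta$ on $\Mu(Y,M)$. It is zero unless $Y=Y^\lambda$ for some $\lambda$ with at most $m$ parts, and then it is $k_\lambda$ by \eqref{weight}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $|X|=an$, and let $\omega\in\Omega(X)$ be active for a $p$-subgroup $Q$. By Lemma \ref{cells}, a component $C$ of $Q$ with $|C|\leq a$ lies in a cell stabilized by $Q$, while a component with $|C|>a$ is the union of an orbit of cells. In the second case $\Nb(Q_C)$ is subnormal in $\Nb(Q)$ by \eqref{normprod}. So the restriction of $\omega$ to $C$ lies in $\Sigma(Q_C)$, by Lemma \ref{visible}(i). Proposition \ref{trans} now shows that, up to conjugacy,
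\begin{equation}\label{shape}
Q=\prod_{e\geq1}A_e^{s_e}\times\prod_{e\geq1}B_e^{t_e}\times R,
\end{equation}
where $R\leq S_{am}$ for some $m\geq0$, and all components of $R$ have size at most $a$.

Now let $Q$ be any group of the form \eqref{shape}. By \eqref{normprod},
$$\Nb(Q)=\prod_e\Nb(A_e)\wr S_{s_e}\times\prod_e\Nb(B_e)\wr S_{t_e}\times\Nb(R).$$
By the previous paragraph, every point active for $Q$ lies in the $\Nb(Q)$-invariant subset
$$\prod_e\Sigma(A_e)^{s_e}\times\prod_e\Sigma(B_e)^{t_e}\times\Omega_0(R)$$
of $\Omega(X)^Q$. The projective part of $H^{(a^n)}(Q)$ is therefore the outer tensor product of the projective parts of the permutation modules on these factors. By Proposition \ref{trans} and Lemma \ref{repeat}, it is zero unless $s_e,t_e<p$ for all $e$.

If these inequalities hold, then the $s_e$ and $t_e$ are the $p$-adic digits of $s=\sum_es_ep^{e-1}$ and $t=\sum_et_ep^{e-1}$. So the first two factors in \eqref{shape} are $Q_s$ and $T_t$, and $m=n-p(s+t)$. Let $\St_t$ be the outer tensor product of the modules $\St^{\otimes t_e}$ for the groups $\Nb(B_e)\wr S_{t_e}$. It is simple, and it is projective because $t_e<p$. By Proposition \ref{fixed}, the projective part of $H^{(a^n)}(Q)$ is
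$$\bigoplus_\lambda\big(\Pc(\F)\boxtimes\St_t\boxtimes Y^\lambda(R)\big)^{\oplus k_\lambda},$$
summed over those $\lambda$ for which $V_\lambda$ is conjugate to $R$.

Every admissible triple arises in this way. Indeed, if $k_\lambda\neq0$ then $Y^\lambda$ is a summand of $M^{(a^m)}$, so the orbits of $V_\lambda$ have size at most $a$. These orbits are its components, because $V_\lambda$ is a Sylow subgroup of a Young subgroup.

The conjugacy class of $Q$ determines $s$, $t$ and the class of $R$. Theorem \ref{broue} therefore gives the decomposition into pairwise non-isomorphic modules, together with (i) and (ii). The groups $Q_s$ and $T_t$ fix none of the $asp$ and $atp$ points on which they act. So (iii) follows on applying Theorem \ref{blocks} to both $U(s,t,\lambda)$ and $Y^\lambda$.
\end{proof}

\section{Corollaries on vertices and decomposition numbers}

Foulkes' Conjecture asserts that in characteristic zero $H^{(b^a)}$ is a summand of $H^{(a^b)}$ whenever $a<b$. It was shown in \cite{Gia} that this fails in characteristic $p$ if $2\leq a<p\leq b$. We can now remove the lower bound on $p$.

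\begin{cor}
If $2\leq a<b$ and $p\leq b$, then $H^{(b^a)}$ is not a summand of $H^{(a^b)}$.
\end{cor}

\begin{proof}
If $m<p$ then $k^{(b)}_{(bm)}=1$. Thus $H^{(b^a)}$ has a summand $U(s,t,(bm))$ for every permitted pair with $s+t=\lfloor a/p\rfloor$. If $a<p$, its vertex contains a $p$-cycle, whereas $S_a\wr S_b$ contains none.

Suppose that $p\leq a$. Write $A_e(b)$ and $B_e(b)$ for the groups of Section 4 with cells of size $b$. If $b$ is not a power of $p$, take $t=0$; the vertex then has a component group $A_e(b)$. Otherwise take $s=0$; it then has a component group $B_e(b)$. This component has size greater than $a$. If the summand occurred in $H^{(a^b)}$, the component group would be some $A_f(a)$ or $B_f(a)$.

By Lemma \ref{basic}(i), the groups obtained from a connected tower group by repeatedly passing from $R\wr E$ to $R$ are well defined. If $b$ is not a power of $p$, then for $A_e(b)$ this process ends at a disconnected group of degree $b$. For $B_e(b)$ it removes a non-cyclic $E$ from a group of degree $bp$. Neither happens for $A_f(a)$ or $B_f(a)$.
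\end{proof}

For $p>b$, Theorem \ref{T1} shows that the modular statement is equivalent to the inequalities $k_\lambda^{(b)}\leq k_\lambda^{(a)}$ for all partitions $\lambda$ of $ab$ with at most $a$ parts. These imply Foulkes' Conjecture for the pair $(a,b)$, and we do not decide them here.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $m\geq1$. Call $a$ \emph{good} if $k_\lambda^{(a)}\neq0$ for some partition $\lambda$ of $am$. Tensoring with $\det^2$ does not change the action of permutation matrices. So if $a$ is good then so is $a+2$.

By \cite[Theorem 1.1]{GW2}, $H^{(2^m)}$ has an indecomposable projective summand when $p$ is odd. By Theorem \ref{T1}, there is a $p$-restricted partition $\kappa$ with $k^{(2)}_\kappa\neq0$. Hence every even $a$ is good.

Let $Y^\nu$ be the projective cover of the trivial $\F S_m$-module. By \eqref{weight}, $L(\nu)_{(1^m)}$ is the trivial module. By Steinberg's tensor product theorem, $L(\kappa+p\nu)$ is the tensor product of $L(\kappa)$ and the Frobenius twist of $L(\nu)$. Its weight space of weight $((p+2)^m)$ therefore has an $\F S_m$-submodule isomorphic to $L(\kappa)_{(2^m)}$. Hence every odd $a\geq p+2$ is good.

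It remains to show that $3$ is good when $p\geq7$. By \cite{EM,Kim}, for such $p$ there is a partition $\alpha$ of $m$ into distinct parts with no bar length divisible by $p$. In Frobenius notation, let
$$\rho=(\alpha_1,\alpha_2,\ldots\mid\alpha_1-1,\alpha_2-1,\ldots).$$
Each hook length of $\rho$ is a bar length of $\alpha$ or twice a part of $\alpha$, and the parts are themselves bar lengths \cite[III.8, Example 12]{Mac}. So $\rho$ is a $p$-core, and $Y^\rho$ is simple and projective.

The image of $\theta=\sum_{w\in S_m}\sgn(w)w$ on $M^{(2^m)}$ is induced from the sign character of the top group of $S_2\wr S_m$. Its ordinary character corresponds to $e_m[h_2]$, which contains $s_\rho$ by \cite[I.8, Example 6]{Mac}. So $Y^\rho$ is a summand of this image. By Lemma \ref{rank} and \eqref{weight}, $\theta$ is non-zero on $L(\rho)_{(2^m)}$. Tensoring with $\det$ gives $k^{(3)}_{\rho+(1^m)}\neq0$.

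Finally, if $a<p$ then $M^{(a^m)}$ is projective, so $V_\lambda=1$ whenever $k_\lambda\neq0$. The statement on vertices now follows from Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Every $p$-permutation module lifts to characteristic zero and so has an ordinary character. By Theorem \ref{T1},
$$\phi^{(a^n)}-\sum_\lambda k_\lambda\sum_\mu[\Delta(\mu):L(\lambda)]\chi^\mu$$
is the character of the sum of those summands $U(s,t,\nu)$ with $s+t\geq1$. This proves the inequality.

By Theorem \ref{T1}(iii), equality fails somewhere in the block with $p$-core $\gamma$ exactly when there is an admissible triple $(s,t,\nu)$ with $s+t\geq1$ and $\nu$ of $p$-core $\gamma$. Lowering $s$ or $t$ by one turns such a triple into an admissible triple for $H^{(a^{n-p})}$. Conversely, raising $s$ by one turns an admissible triple for $H^{(a^{n-p})}$ into one for $H^{(a^n)}$. So equality fails if and only if $\mathcal F_{n-p}(\gamma)\neq\varnothing$.

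Suppose that equality holds and that $\lambda$ is minimal in $\mathcal F_n(\gamma)$. If $k_\nu[\Delta(\lambda):L(\nu)]\neq0$, then $\nu\unlhd\lambda$, and $\nu\in\mathcal F_n(\gamma)$ because $Y^\nu$ is a summand of $H^{(a^n)}$ in this block. Hence $\nu=\lambda$, and the equality for $\mu=\lambda$ reads $k_\lambda=\langle\phi^{(a^n)},\chi^\lambda\rangle$.
\end{proof}

We end with the smallest example in odd characteristic in which a Steinberg module appears.

\begin{esem}
Let $a=n=p=3$. Then
$$\phi^{(3^3)}=\chi^{(9)}+\chi^{(7,2)}+\chi^{(6,3)}+\chi^{(5,2,2)}+\chi^{(4,4,1)},$$
and only these five partitions of $9$ can have $k_\lambda\neq0$. By Steinberg's tensor product theorem, $L(\lambda)_{(3^3)}$ is zero for $\lambda=(9)$, $(5,2,2)$ and $(4,4,1)$. It is one-dimensional for $\lambda=(6,3)$, so $k_{(6,3)}=0$. For $\lambda=(7,2)$ it is the natural permutation module of $S_3$, so $k_{(7,2)}=1$. Theorem \ref{T1} gives
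$$H^{(3^3)}\cong U(1,0,\varnothing)\oplus Y^{(7,2)}\oplus U(0,1,\varnothing).$$
The first summand is the trivial module, and the second is the Specht module $S^{(7,2)}$, of dimension $27$. The third is indecomposable of dimension $252$. Its vertex is the regular subgroup $C_3\times C_3$ of $S_9$, and its Green correspondent is the Steinberg module of $\GL_2(3)$.
\end{esem}

\end{document}
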